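\documentclass[pra,amsmath,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\begin{document}
\title{Full genuine multipartite nonlocality in the one-dimensional XXZ spin-1/2 chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genuine multipartite nonlocality has been found numerically in ground states of short XXZ chains, and it is now known to occur in every genuinely entangled pure state. These results still allow a bi-local model to explain almost all runs of a Bell experiment. We prove that for the periodic XXZ chain the fraction of runs explained by any nonsignaling bi-local model tends to zero as the number of settings grows. This holds for every length $N\ge3$, every unsaturated magnetization and all $|J_z|\le J_x$, including the XX chain and the Heisenberg antiferromagnet. The measurements are equally spaced spin directions in one plane, independent of the parameters of the chain. For $|J_z|<J_x$ we also prove that all these ground states violate the two-setting inequality used in the numerical work, which settles the regime of large $J_x/J_z$ left open there.
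\end{abstract}

\maketitle

\section{Introduction}
A Bell violation by $N$ observers may be due to only two of them. Genuine multipartite nonlocality (GMN) is the stronger property that the correlations are not a mixture of terms in each of which the observers split into two independent groups \cite{Svetlichny}. Such mixtures are called bi-local. As in Refs.~\cite{Almeida,Bancal,Chen,Dai}, we allow arbitrary nonsignaling correlations inside each group.

Dai, Zhang, You, Dong and Oh \cite{Dai} looked for GMN in the ground states of the ferromagnetic XXZ chain, using the inequality of Chen \emph{et al.} \cite{Chen}. They found numerical violations for $N=6,7,8$, and for one flipped spin up to $N=43$. Their violation disappeared at large $J_x/J_z$, and they asked whether the state or the inequality was responsible. Li, Scholin and Zhang \cite{Li} have since proved that every pure state with genuine multipartite entanglement (GME) has GMN, with a state-dependent inequality and number of settings.

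The amount of GMN is a separate question. Following Elitzur, Popescu and Rohrlich \cite{EPR2}, one asks for the largest fraction of runs that a bi-local model can reproduce. GMN means that this weight is below one, and \emph{full} GMN means that it can be made arbitrarily small. GME does not imply full GMN, even for pure states. Full GMN has been proved for complete graph states \cite{Almeida}, for genuinely entangled stabilizer subspaces \cite{Makuta}, and for a family of states constructed in Ref.~\cite{Li}. Those proofs prepare a maximally entangled pair for every outcome of the other observers and then apply chained inequalities \cite{BC,BKP}. Such a preparation requires maximally mixed qubits, so it is impossible in a magnetized chain.

In this paper we prove full GMN for the XXZ ring, for all lengths, all unsaturated magnetizations and all $|J_z|\le J_x$ (Theorem~\ref{full}). We first recall the definitions and collect the properties of the ground states that we need. We then show that the inequality used in Ref.~\cite{Dai} is violated throughout $|J_z|<J_x$ (Theorem~\ref{hardy}). Finally we prove full GMN, by showing that the spin configurations produced by a bi-local component are incompatible with translation invariance and the ground-state energy.

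\section{Genuine multipartite Bell-type inequality and bi-local weight}
Let $I=\{1,\dots,N\}$ label the observers, with settings $M_I$ and outcomes $r_I$. A distribution is bi-local if it has the form
\begin{equation}\label{bilocal}
P_B(r_I|M_I)=\sum_{\alpha,\lambda}\varrho_{\alpha,\lambda}\,
P_{\lambda}(r_\alpha|M_\alpha)\,P_{\lambda}(r_{\bar\alpha}|M_{\bar\alpha}).
\end{equation}
Here $\alpha$ runs over the nonempty proper subsets of $I$, $\bar\alpha=I\setminus\alpha$, $\varrho$ is a probability distribution, and both factors are nonsignaling. With two binary settings $a_i,b_i$ per observer, every bi-local distribution obeys \cite{Chen}
\begin{align}\label{chen}
&P(0_I|a_I)-\sum_{l\in I}P(0_I|b_la_{\bar l})\nonumber\\
&\qquad-\sum_{l\ne1}P(1_11_l0_{\overline{1l}}|b_1b_la_{\overline{1l}})\le0,
\end{align}
where a bar denotes the remaining observers.

For a distribution $P$ with finitely many settings, the \emph{bi-local weight} $w(P)$ is the largest $w$ such that $P\ge wP_B$ entrywise for some bi-local $P_B$. Equivalently, $P=wP_B+(1-w)P'$ with $P'$ nonsignaling. A state has full GMN if the infimum of $w(P)$ over finite sets of local measurements is zero \cite{Almeida}.

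The bi-local distributions form a polytope. By linear programming duality, $w(P)$ is therefore the least value taken on $P$ by a Bell expression that has nonnegative coefficients and is at least $1$ on all bi-local distributions. Full GMN says that the quantum value of such an expression can be brought arbitrarily close to $0$.

\section{Ground states of the one-dimensional spin-1/2 chain}
We consider a ring of $N\ge3$ spins with
\begin{align}
H=&-J_x\sum_{j=1}^N(S^x_jS^x_{j+1}+S^y_jS^y_{j+1})\nonumber\\
&-J_z\sum_{j=1}^NS^z_jS^z_{j+1}+b\sum_{j=1}^NS^z_j,
\end{align}
where $J_x>0$ and $|J_z|\le J_x$. Reference~\cite{Dai} treats $0<J_z<J_x$. We call a site in $\ket1$ a particle and a site in $\ket0$ a hole. A configuration $z\in\{0,1\}^N$ is identified with its set of particles, and $z^{ij}$ is $z$ with the entries $i$ and $j$ exchanged.

The particle number $k$ is conserved, and we always assume $1\le k\le N-1$. In this sector $H=\mathrm{const}-K/2$, where $K=\sum_jK_{j,j+1}$ and
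\begin{align*}
K_{j,j+1}={}&J_x(\ket{01}\langle10|+\ket{10}\langle01|)\\
&-J_z(\ket{01}\langle01|+\ket{10}\langle10|).
\end{align*}
By the Perron--Frobenius theorem the sector has a unique ground state
\begin{equation}
\ket{G_N^k}=\sum_{|z|=k}\psi(z)\ket z,\qquad\psi(z)>0,
\end{equation}
which is invariant under translations and reflections. Every nondegenerate entangled ground state of $H$ is one of these states. We write $\varepsilon$ for the largest eigenvalue of $K$ in the sector.

We encode the state in the multi-affine homogeneous polynomial
\begin{equation}
p(x)=\sum_z\psi(z)\prod_{j\in z}x_j .
\end{equation}
A polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. We use four standard facts, reviewed in Ref.~\cite{Wagner}.

(F1) Limits of bounded degree, partial derivatives, and real specializations of variables turn stable polynomials into stable polynomials or zero.

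(F2) A linear map on multi-affine polynomials in $x$ sends stable polynomials to stable polynomials or zero if its image of $\prod_j(x_j+y_j)$ is stable in $(x,y)$ \cite{BB}.

(F3) The nonzero coefficients of a real homogeneous stable polynomial have one sign. A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable \cite{COSW}.

(F4) A real multi-affine stable polynomial $q$ satisfies $\Delta_{il}q:=\partial_iq\,\partial_lq-q\,\partial_i\partial_lq\ge0$ at all real points \cite{Branden}.

Fact (F4) gives a monotonicity property. For $l\ne i$ and $\partial_iq\neq0$,
\begin{equation}\label{mono}
R_i[q]:=\frac{q|_{x_i=0}}{\partial_iq},\qquad
\partial_lR_i[q]=\frac{\Delta_{il}q}{(\partial_iq)^2}\ge0 .
\end{equation}

The stability in the next lemma is a form of the Lee--Yang theorem of Suzuki and Fisher \cite{SF}; see also Refs.~\cite{BBL,Wong}. We include its short proof and add a strict inequality.

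\begin{lemma}\label{stable}
The polynomial $p$ is stable. If $|J_z|<J_x$, then $\Delta_{il}p(x)>0$ for all $i\ne l$ and all $x$ with positive entries.
\end{lemma}

\begin{proof}
For $\tau>0$, the operator $e^{\tau K_{12}}$ maps $(x_1+y_1)(x_2+y_2)$ to
\[
x_1x_2+y_1y_2+B(x_1y_2+x_2y_1)+B'(x_1y_1+x_2y_2),
\]
where $B\pm B'=e^{\tau(\pm J_x-J_z)}$. The eigenvalues of this form are proportional to $1\pm(B+B')$ and $-1\pm(B-B')$. Since $B+B'\ge1\ge B-B'>0$, exactly one is positive. By (F2) and (F3), each $e^{\tau K_{j,j+1}}$ preserves stability. By the Trotter formula and (F1), so does $e^{\tau K}$. Applying $e^{\tau(K-\varepsilon)}$ to a monomial of degree $k$ and letting $\tau\to\infty$ shows that $p$ is stable.

Now let $|J_z|<J_x$. At a positive point $x$ write $p=p_{00}+p_{10}x_i+p_{01}x_l+p_{11}x_ix_l$, so that $\Delta_{il}p=p_{10}p_{01}-p_{00}p_{11}$. This is positive if $k=1$ or $k=N-1$. For other $k$ all four coefficients are positive. Suppose that $\Delta_{il}p(x)=0$. As a function of these two variables, $p$ then equals $p_{11}(x_i-\xi_i)(x_l-\xi_l)$ with $\xi_i,\xi_l<0$. Put $\xi_j=x_j$ for $j\ne i,l$.

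At $\xi$ we have $p=\partial_ip=\partial_lp=0$. The nonnegative function $\Delta_{il}p$ has a minimum there, so $0=\partial_j\Delta_{il}p=-p_{11}\partial_jp$ for $j\ne i,l$. Hence $\nabla p(\xi)=0$. Let $Q_{jj'}=\partial_j\partial_{j'}p(\xi)$. The quadratic form $\lim_{\delta\downarrow0}\delta^{-2}p(\xi+\delta y)$ is stable and $Q_{il}=p_{11}>0$, so all $Q_{jj'}\ge0$ by (F3). Evaluating $Kp=\varepsilon p$ at $\xi$ gives
\[
\sum_jQ_{j,j+1}\big[J_x(\xi_j^2+\xi_{j+1}^2)-2J_z\xi_j\xi_{j+1}\big]=0 .
\]
All brackets are positive, so $Q_{j,j+1}=0$ on every bond. In particular, $i$ and $l$ are not neighbors.

Let $j$ be a neighbor of $i$ that is closer to $l$. Since $Q_{ij}=0$, the polynomial $p(\xi+y)$ restricted to the variables $y_i,y_j,y_l$ is divisible by $y_l$. This gives $\Delta_{jl}p(x)=0$. Repeating the step, we reach a pair of neighbors, which is a contradiction.
\end{proof}

For two $k$-particle configurations $z\ne z'$, let $D$ be the set of sites where they differ. For $i\in D$ define
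\begin{equation}
\Lambda_i(z,z')=\sum_{j\in D,\ z_j\ne z_i}\frac{\psi(z^{ij})}{\psi(z)} .
\end{equation}
Every configuration in this sum is closer to $z'$ than $z$ is, in Hamming distance. We call the pair \emph{balanced} if $\Lambda_i(z,z')\le1$ and $\Lambda_i(z',z)\le1$ for all $i\in D$. The following inequality is a version of the exchange property of Anari \emph{et al.} \cite{Anari}. We also need its equality case.

\begin{lemma}\label{exchange}
For every $i\in D$, $\Lambda_i(z,z')\Lambda_i(z',z)\ge1$. If the pair is balanced, consider for $0\le\theta\le\pi/2$ the vector
\begin{equation}\label{path}
\bigotimes_{j\in D}\big(\cos\theta\ket{z_j}+\sin\theta\ket{z_j'}\big)\bigotimes_{j\notin D}\ket{z_j}.
\end{equation}
Replacing any one factor with $j\in D$ by the orthogonal qubit state makes it orthogonal to $\ket{G_N^k}$.
\end{lemma}

\begin{proof}
By symmetry we may take $i\in z\setminus z'$. Obtain $q$ from $p$ by differentiating in the variables of $z\cap z'$ and setting those outside $z\cup z'$ to zero. It is stable by (F1). Evaluate $R_i[q]$ with the variables of $z\setminus z'$ equal to $u$ and those of $z'\setminus z$ equal to $1$. The value is $1/\Lambda_i(z',z)$ at $u=0$ and tends to $\Lambda_i(z,z')$ as $u\to\infty$. Equation~(\ref{mono}) gives the inequality.

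For a balanced pair the value must be $1$ for all $u$. Since $R_i[q]$ is homogeneous of degree one, it equals $\tan\theta$ when the two groups of variables are $\cot\theta$ and $\tan\theta$. Thus projecting all sites except $i$ onto their factors in (\ref{path}) leaves site $i$ in the state $\sin\theta\ket0+\cos\theta\ket1$, which is its own factor. The endpoints follow by continuity.
\end{proof}

\section{Genuine multipartite nonlocality with two settings}
Write $\ket\theta=\cos\theta\ket0+\sin\theta\ket1$ and $\ket{\theta^\perp}=\ket{\theta+\pi/2}$. We construct the measurements near a product state whose overlap with $\ket{G_N^k}$ is stationary. Yu \emph{et al.} \cite{Yu} used such product states for ordinary Bell nonlocality.

\begin{theorem}\label{hardy}
Let $N\ge3$, $1\le k\le N-1$ and $|J_z|<J_x$. There are projective measurements on $\ket{G_N^k}$ for which $P(0_I|a_I)>0$ and all other probabilities in (\ref{chen}) vanish.
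\end{theorem}

\begin{proof}
Let $F=\langle\theta_1\cdots\theta_N\ket{G_N^k}=p(x)\prod_j\cos\theta_j$, where $x_j=\tan\theta_j$. Put $c_i=\partial_{\theta_i}\ln F$ and $L_{il}=\partial_{\theta_l}c_i$. Then
\begin{align*}
c_i&=-x_i+(1+x_i^2)\,\partial_i\ln p,\qquad L_{ii}=-1-c_i^2,\\
L_{il}&=-(1+x_i^2)(1+x_l^2)\,\Delta_{il}p/p^2\qquad(i\ne l).
\end{align*}
Consider the point where all $x_j$ equal $x_*=\sqrt{k/(N-k)}$. Translation invariance gives $x_*\partial_i\ln p=k/N$, so all $c_i$ vanish there. Differentiating Euler's identity $\sum_lx_l\partial_l\ln p=k$ and using $\partial_i^2\ln p=-(\partial_i\ln p)^2$ gives $\sum_{l\ne i}L_{il}=-1$ at this point. Therefore
\[
\sum_{i,l}L_{il}y_iy_l=\sum_{i<l}L_{il}(y_i+y_l)^2 .
\]
All $L_{il}$ are negative by Lemma~\ref{stable}. Since $N\ge3$, this form is negative definite, and $L$ is invertible.

Now consider the $N$ equations
\begin{equation}\label{ift}
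c_1=0,\qquad c_lL_{1l}+\sigma(1+c_l^2)=0\quad(l\ne1).
\end{equation}
At $\sigma=0$ our point solves them, with the invertible Jacobian $\mathrm{diag}(1,L_{12},\dots,L_{1N})L$. By the implicit function theorem they have a solution with $F>0$ for small $\sigma\ne0$. At this solution, assign outcome $0$ to the following unnormalized vectors, where $l\neq1$:
\begin{align*}
a_1&:\ \ket{\theta_1^\perp}+\sigma\ket{\theta_1},&b_1&:\ \ket{\theta_1^\perp},\\
a_l&:\ \ket{\theta_l},&b_l&:\ \ket{\theta_l}+c_l\ket{\theta_l^\perp}.
\end{align*}
Replacing $\ket{\theta_j}$ by $\ket{\theta_j^\perp}$ differentiates $F$ with respect to $\theta_j$. The amplitudes of the events $(0_I|b_1a_{\bar1})$ and $(0_I|b_la_{\bar l})$ are therefore proportional to the left sides of (\ref{ift}), and vanish. The amplitude of $(1_11_l0_{\overline{1l}}|b_1b_la_{\overline{1l}})$ is proportional to $\partial_{\theta_l}F-c_lF=0$. Finally, $P(0_I|a_I)=\sigma^2F^2/(1+\sigma^2)>0$.
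\end{proof}

So neither the state nor the inequality causes the loss of violation reported in Ref.~\cite{Dai}. The search there used the same settings on sites $2,\dots,N$, while ours may depend on the site.

\section{Full genuine multipartite nonlocality in the one-dimensional spin-1/2 chain}
Let every observer choose among the $m$ bases
\begin{equation}\label{grid}
\{\ket\theta,\ket{\theta^\perp}\},\qquad\theta=\frac{\pi r}{2m},\quad r=0,\dots,m-1,
\end{equation}
and let $w_m$ be the bi-local weight of the resulting distribution.

\begin{theorem}\label{full}
Let $N\ge3$, $1\le k\le N-1$ and $|J_z|\le J_x$. For the state $\ket{G_N^k}$, $\lim_{m\to\infty}w_m=0$.
\end{theorem}

The rest of this section is the proof. Flipping all spins permutes the bases (\ref{grid}), so we may assume $k\le N/2$. Suppose, for a contradiction, that $w_m\ge w>0$ for infinitely many $m$.

\subsection{A limiting bi-local model}
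Let $X$ be the countable set of bases $\{\ket\theta,\ket{\theta^\perp}\}$ for which $\theta/\pi$ is rational or $\tan\theta$ lies in the field generated by the numbers $\psi(z)$. A \emph{box} is a nonsignaling distribution with the settings $X$ at each of its sites. A qubit state determines the basis containing it, so we write a box as a function $f(v)$ of the product vector $v$ of outcomes. Nonsignaling means that $f(v)+f(v^{i\perp})$ does not depend on the $i$th factor, where $v^{i\perp}$ has that factor replaced by the orthogonal one. In particular, events on subsets of the sites have well-defined probabilities.

The product boxes $f=f_\alpha f_{\bar\alpha}$, labeled by their cut, form a compact metrizable space under pointwise convergence. For each $m$ with $w_m\ge w$, take an optimal bi-local model and answer every basis of $X$ as the nearest basis in (\ref{grid}), matching nearest vectors. This defines a probability measure on product boxes. A subsequence of these measures converges weakly, and the quantum probabilities are continuous in the angles. The limit $\mu$ therefore satisfies
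\begin{equation}\label{dom}
w\int f(v)\,d\mu(f)\le|\langle v\ket{G_N^k}|^2\quad\text{for all }v .
\end{equation}
There are only countably many $v$, so almost every $f$ vanishes on all $v$ orthogonal to $\ket{G_N^k}$. We consider only such $f$.

Let $\cS_f=\{z:f(z)>0\}$ be the support of $f$ when all sites are measured in the $S^z$ basis. It is a nonempty set of $k$-particle configurations, and it is a Cartesian product across the cut. Consequently, \emph{all members of $\cS_f$ have the same number of particles in $\alpha$}.

\subsection{Two rules for the support}
We call a nonempty family $\cS$ of $k$-particle configurations \emph{closed} if it obeys the following rules.

(A) Let $z\in\cS$, let $i$ be a site, and let $A$ be a set of sites $j$ with $z_j\ne z_i$. If $\sum_{j\in A}\psi(z^{ij})>\psi(z)$, then $z^{ij}\in\cS$ for some $j\in A$.

(B) If $z\in\cS$ and the pair $z,z'$ is balanced, then $z'\in\cS$.

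\begin{lemma}\label{rules}
For $\mu$-almost every $f$, the family $\cS_f$ is closed.
\end{lemma}

Each rule has finitely many instances, so we may treat them one at a time. The proof of (B) adapts the chaining argument \cite{BC,BKP}. The proof of (A) is a many-site extension of the ladder form of Hardy's argument \cite{ladder}.

\begin{proof}[Proof of (B)]
Go from $z$ to $z'$ along (\ref{path}) in $n$ stages of angle $\pi/2n$, turning one site at a time. If $v$ and $v'$ are consecutive vectors and differ at site $i$, nonsignaling gives
\[
|f(v)-f(v')|\le f(v^{i\perp})+f(v'^{\,i\perp}).
\]
By Lemma~\ref{exchange}, both vectors on the right are within distance $N\pi/2n$ of a vector orthogonal to $\ket{G_N^k}$. There are at most $Nn$ steps, so (\ref{dom}) yields
\[
w\int|f(z)-f(z')|\,d\mu\le\frac{\pi^2N^3}{2n}.
\]
Letting $n\to\infty$ gives $f(z)=f(z')$ almost everywhere.
\end{proof}

\begin{proof}[Proof of (A)]
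Put $g_j=\psi(z^{ij})/\psi(z)$, $g=\sum_{j\in A}g_j>1$ and $d=|A|$. Fix a cut. Let $\mathcal B$ be the set of product boxes for that cut with $f(z)>0$ and $f(z^{ij})=0$ for all $j\in A$. We must show $\mu(\mathcal B)=0$. Let $f\in\mathcal B$.

At any site $l$, let $[t]$ be the normalized vector along $\ket{z_l}+t\ket{1-z_l}$, with $[\infty]=\ket{1-z_l}$. The vector orthogonal to $[t]$ is $[-1/t]$. In Step 1, every event includes the outcome $[0]$ at all sites outside $\{i\}\cup A$. The only $k$-particle configurations compatible with this are $z$ and the $z^{ij}$ with $j\in A$. This has two consequences.

(i) Any such event containing an outcome $[\infty]$ in $\{i\}\cup A$ has $f$-probability zero. To see this, measure the other sites in the $S^z$ basis.

(ii) The amplitude of $[t]$ at $i$ together with $[s_j]$ at each $j\in A$ is proportional to $1+t\sum_jg_js_j$.

\emph{Step 1: a ladder of possible outcomes.} Call $t\ne0,\infty$ \emph{possible} if the event $[t]$ at $i$ has positive $f$-probability. Since $f(z)>0$, at least one of $\pm1$ is possible. Choose an integer $n$ with
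\[
\kappa:=\frac{ng^2}{n+d-1}>1 .
\]
Let $\Gamma$ be the finite set of numbers $n\sum_jg_j^2/e_j$, where the $e_j$ are positive integers with $\sum_je_j\le n+d-1$. By the Cauchy--Schwarz inequality every element of $\Gamma$ is at least $\kappa$. We claim that if $t$ is possible, then so is $\gamma t$ for some $\gamma\in\Gamma$.

Condition on $[t]$ at $i$. For $j\in A$ and $e=0,\dots,n$, consider the basis
\[
U_j(e)=\Big[\frac{ng_jt}{e}\Big],\qquad V_j(e)=\Big[-\frac{e}{ng_jt}\Big].
\]
By (i), $U_j(0)$ never occurs. The outcome $V_j(n)$ never occurs either: if the rest of $A$ is measured in the $S^z$ basis, it gives $[0]$ by (i), and the amplitude in (ii) vanishes. So $U_j(n)$ is certain.

Number the sites of $A$ as $1,\dots,d$. Define $e_d,\dots,e_1$ in this order, taking for $e_j$ the least $e$ such that $U_j(e)$ has positive probability jointly with all $U_l(e_l)$, $l>j$. Then $1\le e_j\le n$.

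Choose any integers $0\le e_j'<e_j$. Let $E_j$ be the event with outcomes $V_l(e_l')$ for $l<j$ and $U_l(e_l)$ for $l\ge j$. The event $E_1$ has positive probability. If $E_j$ has positive probability, change the setting at $j$ from $e_j$ to $e_j'$. By the minimality of $e_j$, the outcome $U_j(e_j')$ cannot accompany the outcomes at $l>j$. By nonsignaling, $E_{j+1}$ then has positive probability. Hence so does $E_{d+1}$.

By (ii), the amplitude of $E_{d+1}$ is proportional to $1-\sum_je_j'/n$. No choice of the $e_j'$ can therefore sum to $n$, which means that $\sum_j(e_j-1)\le n-1$. Thus $\gamma=n\sum_jg_j^2/e_j$ belongs to $\Gamma$.

Now keep the outcomes of $E_1$ on $A$ and change the basis at $i$ to $\{[\gamma t],[-1/\gamma t]\}$. These outcomes have $\sum_jg_js_j=\gamma t$, so (ii) excludes $[-1/\gamma t]$. Hence $\gamma t$ is possible, as claimed.

For every $r$, some element of $\pm\Gamma^r$ is therefore possible, where $\Gamma^r$ is the set of products of $r$ elements of $\Gamma$. The set $\pm\Gamma^r$ has at most $2(r+1)^{|\Gamma|}$ elements, each of modulus at least $\kappa^r$.

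\emph{Step 2: use of the cut.} Write $z[l{:}s]$ for the product vector $\ket z$ with the factor at $l$ replaced by $[s]$. Suppose that $j\in\alpha$ and $l\in\bar\alpha$ satisfy $z_j\ne z_l$, and that $f(z[j{:}s])>0$ with $s\ne0,\infty$. Put $g'=\psi(z^{jl})/\psi(z)$. With its other outcomes fixed to $z$, the box $f_{\bar\alpha}$ cannot give $[\infty]$ at $l$, by conservation of $k$. It cannot give $[-1/g's]$ either, because together with $[s]$ at $j$ that outcome has amplitude zero. Nonsignaling now gives
\begin{equation}\label{amplify}
f(z[l{:}g's])=f(z).
\end{equation}

Name the sides so that $i\in\alpha$, and let $t$ be possible. By (i), $f(z[i{:}t])>0$. If some $l\in\bar\alpha$ has $z_l\ne z_i$, apply (\ref{amplify}) with $j=i$. Otherwise $A\subset\alpha$, and any $j\in A$ and $l\in\bar\alpha$ satisfy $z_j\ne z_l$. The outcome $U_j(n)=[g_jt]$ is certain given $[t]$ at $i$, so nonsignaling and (i) give $f(z[j{:}g_jt])>0$, and (\ref{amplify}) applies again.

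In both cases there are a site $l$ and a constant $c>0$, independent of $f\in\mathcal B$ and of $t$, with $f(z[l{:}ct])=f(z)$ for all possible $t$. By Step 1 and (\ref{dom}),
\[
w\int_{\mathcal B}f(z)\,d\mu\le\sum_{t\in\pm\Gamma^r}\frac{\psi(z)^2}{1+c^2t^2}
\le\frac{2(r+1)^{|\Gamma|}}{c^2\kappa^{2r}} .
\]
The right side tends to zero as $r\to\infty$. Since $f(z)>0$ on $\mathcal B$, we get $\mu(\mathcal B)=0$.
\end{proof}

\subsection{Translation invariance}
Define the \emph{clique} $C(z,i)=\{z\}\cup\{z^{ij}:z_j\ne z_i\}$. If $z_i=1$, it consists of all placements of one particle with the other particles fixed, and we call it a particle clique. If $z_i=0$, the same description applies to a hole. A clique can be generated in this way from any of its members.

Two configurations that differ by one exchange and have equal amplitudes are balanced. So for a closed family $\cS$, a clique $C$ and any $z\in C\cap\cS$, rules (A) and (B) give
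\begin{equation}\label{clique}
\sum_{y\in C\setminus\cS}\psi(y)\le\psi(z),\qquad\psi(y)<\psi(z)\ \ (y\in C\setminus\cS).
\end{equation}

\begin{lemma}\label{meet}
The intersection of two closed families is closed. In particular, it is nonempty.
\end{lemma}

\begin{proof}
Take $z\in\cS$ and $z'\in\cS'$ at minimal distance, and suppose $z\ne z'$. If some $\Lambda_i(z,z')$ or $\Lambda_i(z',z)$ exceeded $1$, rule (A) would give a closer pair. So the pair is balanced, and (B) gives $z'\in\cS$, a contradiction. Hence $\cS\cap\cS'$ is nonempty.

Rule (B) clearly passes to the intersection. By (\ref{clique}), a closed family meets a clique $C$ in the set of members whose amplitude exceeds some threshold. So one of $C\cap\cS$ and $C\cap\cS'$ contains the other. Each instance of (A) involves a single clique, and therefore holds for the intersection.
\end{proof}

Fix one product box, with cut $\alpha$, whose support $\cS$ is closed. Let $T$ be the translation by one site. The translates of $\cS$ are closed, so
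\begin{equation}
\cC=\bigcap_{r=0}^{N-1}T^r\cS
\end{equation}
is a closed, translation-invariant subfamily of $\cS$. We say that $\cC$ \emph{links} $i$ and $j$ if it contains both $z$ and $z^{ij}\ne z$ for some $z$. Linked sites lie on the same side of the cut, because the particle number in $\alpha$ is constant. If $\cC$ linked one pair of neighbors, it would link all such pairs, including one across the cut. So \emph{$\cC$ links no neighbors}.

\subsection{The ground-state energy}
Let $\nu(z)$ be the number of bonds with $z_j\ne z_{j+1}$, and let $h(z)$ be the sum of $\psi(z^{j,j+1})/\psi(z)$ over these bonds. The eigenvalue equation reads
\begin{equation}\label{eigen}
\varepsilon=J_xh(z)-J_z\nu(z)\quad\text{for all }z .
\end{equation}
Taking the Dicke state as a trial vector gives
\begin{equation}\label{dicke}
\varepsilon\ge(J_x-J_z)\bar\nu,\qquad\bar\nu=\frac{2k(N-k)}{N-1}>k .
\end{equation}
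For $z\in\cC$, none of the configurations appearing in $h(z)$ belongs to $\cC$. Applying (\ref{clique}) to the $k$ particle cliques of $z$ gives
\begin{equation}\label{hsmall}
h(z)\le k,\qquad h(z)<\nu(z).
\end{equation}

\emph{Ferromagnetic and XX couplings.} If $0<J_z\le J_x$, Eqs.~(\ref{eigen}) and (\ref{hsmall}) give $\varepsilon<(J_x-J_z)h(z)\le(J_x-J_z)k$. If $J_z=0$, they give $\varepsilon\le J_xk$. Both contradict (\ref{dicke}). This proves the theorem for $J_z\ge0$, which includes the range of Ref.~\cite{Dai}.

\emph{Antiferromagnetic couplings.} Let $-J_x\le J_z<0$. As a second trial vector, put $(\ket{01}+\ket{10})/\sqrt2$ on the bonds $(1,2),\dots,(2k-1,2k)$ and leave the other sites empty. The hopping terms contribute $kJ_x$. At most $k$ bonds join two of these dimers, and each is doubly occupied with probability $1/4$, so the mean of $\nu$ is at least $3k/2$. The trial vector has zero entries and is not the ground state. Hence
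\begin{equation}\label{dimer}
\varepsilon>k\big(J_x+\tfrac32|J_z|\big).
\end{equation}
There are three cases.

\emph{Case 1: $\cC$ links sites at distance two.} Then $\alpha$ is invariant under $T^2$, so $N$ is even and $\alpha$ is a sublattice. Every bond crosses the cut, so (\ref{clique}) gives $h(y)\le k$ for all $y\in\cS$. Take $z\in\cC$. Since $Tz\in\cC$, each sublattice holds $k/2$ particles. The configurations equal to $z$ on $\alpha$ and to $T^{2r}z$ on $\bar\alpha$ lie in $\cS$, and the average of $\nu$ over $r$ is $2k(N-k)/N<\bar\nu$. Equation~(\ref{eigen}) then gives $\varepsilon<(J_x+|J_z|)\bar\nu$, contradicting (\ref{dicke}).

\emph{Case 2: there is no link at distance two, and no particle clique meets $\cC$ in exactly one configuration.} Group the terms of $\sum_{z\in\cC}h(z)$ by particle cliques. In a clique $C$, the positions of the moving particle that belong to $\cC$ are at least three sites apart. Their nearest-neighbor moves therefore lead to distinct members of $C\setminus\cC$. By (\ref{clique}), applied to the member of $C\cap\cC$ with the smallest amplitude, the clique contributes at most $1$. At most $k|\cC|/2$ particle cliques meet $\cC$, so some $z\in\cC$ has $h(z)\le k/2$. Since $\nu(z)\le2k$ and $|J_z|\le J_x$,
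\[
\varepsilon\le k\big(\tfrac12J_x+2|J_z|\big)\le k\big(J_x+\tfrac32|J_z|\big),
\]
contradicting (\ref{dimer}).

\emph{Case 3: some particle clique $C(z,i)$ meets $\cC$ only in $z$.} Let $R(u)$ be the value of $R_i[p]$ with $x_j=u$ for $j\in z$ and $x_j=1$ otherwise. By (\ref{clique}), (\ref{mono}) and translation invariance,
\begin{equation}\label{squeeze}
1\ge\sum_{j\notin z}\frac{\psi(z^{ij})}{\psi(z)}=R(\infty)\ge R(1)=\frac{N-k}{k}\ge1 .
\end{equation}
Thus $k=N/2\ge2$, and $R$ is constant for $u\ge1$. This contradicts Lemma~\ref{stable} unless $J_z=-J_x$.

In the remaining situation, a $\pi$ rotation of one sublattice about the $S^z$ axis turns the chain into the Heisenberg antiferromagnet, whose ground state is a singlet \cite{LM}. The singlet is annihilated by the total spin ladder operators. In our basis this says that $\sum_{j\notin Y}(-1)^j\psi(Y\cup\{j\})=0$ for every set $Y$ of $k-1$ sites. With $Y=z\setminus\{i\}$ we get
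\begin{equation}\label{singlet}
\sum_{j\notin z}\psi(z^{ij})=\psi(z)+2\sum_{j\notin z,\ j-i\ \mathrm{even}}\psi(z^{ij}).
\end{equation}
By (\ref{squeeze}) the last sum is empty, so $z$ is a N\'eel configuration. Equation~(\ref{singlet}) then holds, with an empty last sum, for every particle $i$ of $z$.

Both N\'eel configurations $z$ and $Tz$ lie in $\cS$. So does the configuration equal to $z$ on $\alpha$ and to $Tz$ on $\bar\alpha$, which differs from both. Let $y$ be a member of $\cS\setminus\{z,Tz\}$ closest to $z$, and now take $i\in z\setminus y$. Since $y\ne Tz$, Eq.~(\ref{singlet}) gives $\Lambda_i(z,y)<1$. Lemma~\ref{exchange} gives $\Lambda_i(y,z)>1$, and (A) provides a member $y^{ij}$ of $\cS$ that is closer to $z$. It must be $z$ itself, so $y\in C(z,i)$.

By reflection symmetry, $\eta=\psi(z^{j,j+1})/\psi(z)$ does not depend on $j$. Equation~(\ref{eigen}) gives $\varepsilon=NJ_x(\eta+1)$, so $\eta>1/4$ by (\ref{dimer}). If neither of $z^{i,i\pm1}$ belonged to $\cS$, Eqs.~(\ref{clique}) and (\ref{singlet}) would give
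\[
2\eta\le\psi(y)/\psi(z)\le1-2\eta,
\]
which is impossible. So $\cS$ contains some $z^{j,j+1}$. The configurations $z^{j-1,j}$ and $z^{j,j+1}$ share a clique and have equal amplitudes, so by (\ref{clique}) $\cS$ contains all the $z^{j,j+1}$. One of them differs from $z$ by a move across the cut. This is a contradiction, and Theorem~\ref{full} is proved. \hfill$\square$

\section{Discussions and conclusion}
We have shown that the states $\ket{G_N^k}$ of the XXZ ring have full GMN for all $N\ge3$, $1\le k\le N-1$ and $|J_z|\le J_x$. References~\cite{Dai,Li} imply only that the bi-local weight can be made smaller than one, whereas Theorem~\ref{full} shows that its infimum is zero. For $|J_z|<J_x$, two settings and the inequality (\ref{chen}) already detect GMN.

The limit in Theorem~\ref{full} is needed. Fix a $k$-particle configuration $z$. Let each site answer $z_i$ in the $S^z$ basis, and answer the vector with positive components in every other basis (\ref{grid}). All events produced by this local strategy have positive amplitude, so $w_m>0$ for every $m$.

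Translation invariance cannot be dropped. Suppose that a state has a dominant amplitude, in the sense that $\delta=|\psi(z)|-\sum_{y\ne z}|\psi(y)|>0$. If each site answers the basis vector closer to $\ket{z_i}$, every resulting event has quantum probability at least $2^{-N}\delta^2$. The bi-local weight is then at least $2^{-N}\delta^2$ for all projective measurements. This happens at half filling in a strong staggered field, although the ground state still has GME.

For $0\le J_z\le J_x$, the proof of Theorem~\ref{full} also applies to periodic hypercubic lattices of any dimension with equal sides of length at least three. One intersects over all lattice symmetries, which act transitively on bonds, and $\bar\nu$ is multiplied by the dimension.

Our compactness argument gives no rate for the convergence of $w_m$, and the violation in Theorem~\ref{hardy} may be very small. Explicit rates would be needed to estimate the noise that an experiment can tolerate. The range $J_z<-J_x$, and Svetlichny's model with signaling inside the groups, are not covered by our results.

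\end{document}
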